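\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\newcommand{\spl}{\operatorname{sp}}
\newcommand{\csp}{\operatorname{csp}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\wri}{\operatorname{wr}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\fs}{\mathfrak s}
\newcommand{\lc}{\mathsf l}
\newcommand{\rc}{\mathsf r}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Splitting numbers of links, satellites, and the four-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingston bounded the splitting number of a link using the four-genus of its band sums. We extend his bound to band sums of satellites of the link. One component can be replaced by any satellite at no cost, and this can improve the bound by an arbitrarily large factor. We then construct a second bound, from Khovanov homology, which shows that even the extended bound can be far from sharp. As an application, $n$ positive Whitehead doublings of the Hopf link produce a link with concordance splitting number exactly $2^n$.
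\end{abstract}

\maketitle

\section{Introduction}

Let $L=L_1\cup\cdots\cup L_k\subset S^3$ be an ordered, oriented link. Its \emph{splitting number} $\spl(L)$ counts the fewest crossing changes, each involving two different components, that make it totally split. Its \emph{concordance splitting number} $\csp(L)\le\spl(L)$ counts the fewest double points in an immersed concordance from $L$ to a totally split link in which each annulus is embedded. Lower bounds have been obtained from Khovanov homology~\cite{bs}, covering links and Alexander modules~\cite{bfp,cfp}, signatures~\cite{ccz}, Heegaard Floer homology~\cite{bg}, and slice-torus invariants~\cite{cc,jeong}. We work in the smooth category.

Write $l_{i,j}$ for the linking numbers, $\Lambda=\Lambda(L)=\sum_{i<j}l_{i,j}$, and $N=|\Lambda|$. A \emph{band sum} of $L$ is a knot $L_\beta$ obtained by surgery along a set $\beta$ of $k-1$ disjoint bands that respect the orientation. Let $\overline K$ be the concordance inverse of a knot $K$. Livingston~\cite{liv} proved that every band sum satisfies
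\begin{equation}\label{eq:liv}
\csp(L)\ge 2g_4\big(L_\beta\,\#_{i=1}^k\overline L_i\big)-N.
\end{equation}

Our first result extends \eqref{eq:liv} to satellites. Fix $0\le p\le k$ and oriented knots $P_1,\dots,P_p$ in $S^1\times D^2$, with winding numbers $w_i$ and wrapping numbers $r_i$. For $i>p$ set $w_i=r_i=1$. Let $L^P$ be the link obtained by replacing $L_i$ with the untwisted satellite $P_i(L_i)$ for each $i\le p$. Put
\[
\lambda_i=\sum_{j>i}w_jl_{i,j},\qquad N_P=\sum_{i\le p}|\lambda_i|+\Big|\sum_{i>p}\lambda_i\Big|.
\]
For $i\le p$, consider the link formed by $P_i(L_i)$ and $|\lambda_i|$ meridians of the solid torus containing it, oriented so that their total linking number with $L_i$ is $\lambda_i$. Let $Q_i$ be any band sum of this link; thus $Q_i=P_i(L_i)$ when $\lambda_i=0$. For $i>p$ let $Q_i=L_i$.

\begin{theorem}\label{thm:sat}
Let $r=\max(1,r_2,\dots,r_k)$. For every band sum $L^P_\beta$ of $L^P$,
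\[
r\cdot\csp(L)\ge 2g_4\big(L^P_\beta\,\#_{i=1}^k\overline Q_i\big)-N_P.
\]
\end{theorem}

The case $p=0$ is \eqref{eq:liv}. The gain comes from the absence of $r_1$: if $p=1$, then $r=1$ however complicated the pattern is. Here is one consequence, stated with the invariant $\tau$ of~\cite{os}.

\begin{corollary}\label{cor:cable}
Let $L$ have two unknotted components and linking number $0$, and let $J$ be a band sum of $L$. Form $L^{(n)}$ by replacing $L_2$ with its $(n,1)$--cable, $n\ge1$. Then $\csp(L^{(n)})\ge 2n\tau(J)$.
\end{corollary}

\begin{example}
Let $L$ be the Whitehead link. It has a trefoil as a band sum~\cite{liv}, and we choose the chirality for which the trefoil is right-handed. Since $\spl(L)=2$, the link $L^{(n)}$ can be split with $2n$ crossing changes. Hence $\spl(L^{(n)})=\csp(L^{(n)})=2n$.

On the other hand, one self-crossing change of $L_1$ turns $L^{(n)}$ into the unlink. Every band sum of $L^{(n)}$ is therefore one crossing change away from a ribbon knot, and \eqref{eq:liv} gives at most $2$.

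The proof of the corollary also shows that equality is attained in Theorem~\ref{thm:sat} when $L$ is the Whitehead link and both patterns are $(n,1)$--cables. So the factor $r$ is best possible for each of its values.
\end{example}

One would like Theorem~\ref{thm:sat}, optimized over all patterns and bands, to determine $\csp(L)$ at least up to some function. We show that it does not, using a second bound of the same shape. Let $s$ be Rasmussen's invariant in characteristic two~\cite{mtv,ras}. It is a concordance homomorphism with $|s|\le 2g_4$.

\begin{theorem}\label{thm:alpha}
There is an integer-valued link concordance invariant $\alpha$, computable from a diagram, such that for every link $L$ and every band sum $L_\beta$,
\[
\csp(L)\ \ge\ 2\alpha(L)-\Lambda\ \ge\ \Lambda-s\big(L_\beta\,\#_{i=1}^k\overline L_i\big).
\]
\end{theorem}

Applied to $L$ and its mirror image, this recovers \eqref{eq:liv} whenever $s$ detects the four-genus there. It can give much more. Let $\U$ be the class of links having a Legendrian representative in which every component has Thurston--Bennequin number $tb=-1$. Let $\Wh$ denote the untwisted Whitehead double with a positive clasp.

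\begin{theorem}\label{thm:wh}
Let $L\in\U$ have slice components, and let $W=\Wh^{n_1}(L_1)\cup\cdots\cup\Wh^{n_k}(L_k)$, where $n_i\ge0$. Then
\[
\csp(W)\ge\sum_{i<j}2^{n_i+n_j}|l_{i,j}|.
\]
If $\spl(L)=\sum_{i<j}|l_{i,j}|$, then $\spl(W)$ and $\csp(W)$ both equal the right-hand side.
\end{theorem}

\begin{example}
The Hopf link lies in $\U$. Double its components $m$ and $n$ times to form $W_{m,n}$. Then
\[
\spl(W_{m,n})=\csp(W_{m,n})=2^{m+n}.
\]
Suppose that $m,n\ge1$. Both components are unknotted, and undoing the last clasp of either one gives the unlink. This crossing change can be performed by two band moves. Taking parallel bands on the second component, we see that $2r_2$ band moves convert any satellite of $W_{m,n}$ into the split link $Q_1\sqcup Q_2$. Every knot occurring in Theorem~\ref{thm:sat} thus has four-genus at most $r$, and that theorem yields no more than $\csp\ge2$.

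The same crossing changes keep the concordance bounds of \cite{bfp,bg,cc,ccz,jeong} bounded on this family. When $m+n\ge3$ the link is even topologically slice, because it is the Whitehead double of a two-component link with linking number zero~\cite{freedman}. The bound of~\cite{bs}, which uses the page at which a spectral sequence collapses, concerns $\spl$ rather than $\csp$, and we make no claim about its value here.
\end{example}

We do not know whether the hypotheses on $L$ in the inequality of Theorem~\ref{thm:wh} can be removed.

The proof of Theorem~\ref{thm:sat} builds on Livingston's tubing argument. The complex behind $\alpha$ combines the deformations of Batson--Seed~\cite{bs} and Bar-Natan~\cite{bn}. It is a specialization of a $y$--ified complex in the sense of Gorsky--Hogancamp~\cite{gh}; Sano has developed such complexes for Khovanov homology and applied them to knot concordance~\cite{sano}. Cobordism maps for the Batson--Seed complex are due to Gujral--Levine~\cite{gl}, and maps of Khovanov complexes for immersed surfaces appear in~\cite{cckk,isst}. Our use of orientation classes follows~\cite{lee,ras,turner}. What we add is to measure the homological degrees needed to represent such a class, and to estimate them with Ng's Legendrian bound~\cite{ng}.

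\section{Proof of Theorem~\ref{thm:sat}}

Choose an immersed concordance $C_1\cup\cdots\cup C_k\subset S^3\times[0,1]$ realizing $\csp(L)$, and let $n_{i,j}$ be the number of points of $C_i\cap C_j$. Since each $C_i$ is embedded, we may append knot concordances and assume that the final link is the split union of the $L_i$, as in~\cite{liv}.

\subsection{Making room for the patterns}
Start with $S_{p+1}=C_{p+1}\cup\cdots\cup C_k$. We construct oriented immersed surfaces $S_p,\dots,S_1$ in turn, so that $S_i$ meets each $C_m$ with $m<i$ transversely in $\sum_{j\ge i}r_jn_{m,j}$ points.

Suppose $S_{i+1}$ is given. It meets $C_i$ in $e_i=\sum_{j>i}r_jn_{i,j}$ points. Comparing linking numbers at the two ends shows that their signs sum to $\pm\lambda_i$. Choose disjoint arcs in $C_i$, missing $C_1,\dots,C_{i-1}$, which join points of opposite sign in pairs and join the remaining $|\lambda_i|$ points to the final end of $C_i$.

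Take a tubular neighborhood $C_i\times D^2$ that meets the other surfaces only in fibers. Trivialize it so that it induces the zero framing at one end, and hence at both. Delete the $e_i$ fibers from $S_{i+1}$, and attach the tube $\gamma\times\partial D^2$ for each chosen arc $\gamma$. The new surface is oriented and misses the interior of $C_i\times D^2$. Its Euler characteristic has dropped by $e_i$. At the final end it has acquired $|\lambda_i|$ meridians of $L_i$. Their total linking number with $L_i$ is $\lambda_i$, because the surface is now disjoint from $C_i$.

Identify $C_i$ with $S^1\times[0,1]$ so that its intersections with $C_1,\dots,C_{i-1}$ lie on $\{*\}\times[0,1]$. Position $P_i$ to meet $\{*\}\times D^2$ in $r_i$ points. Adding the annulus $P_i\times[0,1]\subset C_i\times D^2$ gives $S_i$.

\subsection{Forming a surface in the four-ball}
Follow $S_1$ by the $\sum_{i\le p}|\lambda_i|$ band moves defining the $Q_i$. The result is an immersed cobordism from $L^P$ to the split link $Q_1\sqcup\cdots\sqcup Q_k$, every component of which meets $L^P$. It contains disjoint arcs, missing the double points, that run from the $i$th component of $L^P$ to $Q_i$. Tie the local knot $\overline Q_i$ along the $i$th arc, and cap off the knots $Q_i\#\overline Q_i$ with disjoint slice disks. Finally, precede the cobordism with the $k-1$ band moves that undo $\beta$.

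We obtain a connected oriented immersed surface in $B^4$ with boundary $L^P_\beta\,\#_i\overline Q_i$. Its Euler characteristic is
\[
-(k-1)-\sum_{i\le p}(e_i+|\lambda_i|)+k,
\]
so twice its genus is $\sum_{i\le p}(e_i+|\lambda_i|)$.

\subsection{Removing the remaining double points}
There remain $\sum_{p<i<j}n_{i,j}$ double points, with signs summing to $\pm\sum_{i>p}\lambda_i$. Tubing a pair of opposite signs adds one to the genus, as does resolving a single point. After tubing as many pairs as possible and resolving the rest, we have an embedded surface of genus $g$ with
\[
2g=\sum_{i<j}r_jn_{i,j}+N_P\le r\cdot\csp(L)+N_P.
\]
This proves the theorem.\qed

\subsection{Proof of Corollary~\ref{cor:cable}}
Write $J=L_b$. Take $n$ push-offs of $L\cup b$ along a vector field that is normal to the band and gives the zero framing on $L_1$ and $L_2$. The induced framing of $J$ is $2l_{1,2}=0$. Insert the braid $\sigma_1\cdots\sigma_{n-1}$ among the copies of each $L_i$, so that both components become $(n,1)$--cables. Let $K$ be the band sum of this link along one copy of $b$.

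The other $n-1$ copies of $b$ turn $K$ into the cable $J_{n,2}$, and $(n-1)^2$ further bands turn that into $J_{n,n+1}$. This is a cobordism of genus $n(n-1)/2$. Hedden~\cite{hedden} proved that $\tau(J_{n,n+1})\ge n\tau(J)+n(n-1)/2$. Since $\tau\le g_4$, we get $g_4(K)\ge n\tau(J)$.

Now apply Theorem~\ref{thm:sat} to $L^{(n)}$, with $p=1$ and $P_1$ the $(n,1)$--cable. Here $r=1$, $N_P=0$, and both $Q_i$ are unknots. Thus $\csp(L^{(n)})\ge2g_4(K)\ge 2n\tau(J)$.\qed

\section{Proof of Theorem~\ref{thm:alpha}}

\subsection{The complex}\label{sec:complex}
Let $\F=\F_2(y)$ and $V=\F[X]/(X^2+X)$. This is Bar-Natan's Frobenius algebra $\F[H][X]/(X^2+HX)$ with $H=1$. Each of the idempotents $e=X$ and $e=1+X$ has coproduct $e\otimes e$ and counit $1$.

Let $D$ be a diagram of an oriented link whose components carry \emph{weights} in $\F$. Let $C(D)$ be the vector space obtained by applying $V$ to the cube of resolutions. A \emph{generator} is a resolution with each circle labeled $1$ or $X$. We use the gradings
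\[
h=\#\{1\text{--smoothings}\}-n_-,\qquad j=\#\{\text{labels }1\}-\#\{\text{labels }X\},\qquad t=j+\wri_0(D).
\]
Here $n_-$ is the number of negative crossings, and $\wri_0(D)$ is the sum of the signs of the crossings whose two strands have equal weight. The usual quantum grading is $q=h+j+\wri(D)$, where $\wri$ is the writhe. So $q-h-t$ is twice the sum of the linking numbers between components of different weights.

Let $d_+$ be the sum of the saddle maps from $0$--smoothings to $1$--smoothings. Let $d_-$ be the sum of the reverse saddle maps, each multiplied by the sum of the two weights at its crossing. Set $d=d_++d_-$. Every term of $d_\pm$ changes $h$ by $\pm1$, and it raises or lowers $j$ by $1$. The part of $d_+$ that lowers $j$ is Khovanov's differential.

For an edge $x$ of $D$, let $X_x$ be multiplication by $X$ on the circle through $x$. The composite of the two saddles at a crossing is $X_x+X_{x'}+1$, where $x,x'$ are the edges entering and leaving the crossing along either one of its strands. Saddles at different crossings commute. Thus a component of weight $\omega$ contributes $\omega\sum(X_x+X_{x'}+1)$ to $d^2$, with one term for each passage through a crossing. Each edge occurs twice and the number of passages is even, so $d^2=0$.

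\subsection{Orientation classes}
Labeling circles by the two idempotents gives a second basis of $C(D)$. Each element of it colors the edges of $D$ with two colors, and $d$ preserves this coloring.

Suppose that, for some coloring, the four edges at some crossing have the same color. The saddle there is an isomorphism on the corresponding summand, which is therefore $d_+$--acyclic. It is also $d$--acyclic, by induction on the top $h$--degree of a cycle.

In the remaining colorings, the color changes along a strand at every crossing. These correspond to the orientations $o$ of the link: shade the plane as a checkerboard with the unbounded region white, and give an edge the color $X$ when the shaded region is on its left. Each such coloring spans a one-dimensional summand, generated by an element $\fs_o$ at the oriented resolution for $o$. Counting negative crossings gives
\begin{equation}\label{eq:h}
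h(\fs_o)=\Lambda-\Lambda_o,
\end{equation}
where $\Lambda_o$ is the sum of the linking numbers for $o$.

Let $\pi_o\colon C(D)\to\F$ be the coefficient of $\fs_o$. We have shown that $\pi_o\circ d=0$, and that every cycle $z$ is homologous to $\sum_o\pi_o(z)\fs_o$. We write $\pi$ for the functional belonging to the given orientation.

\subsection{Maps induced by elementary moves}

\begin{lemma}\label{lem:moves}
The following moves from $D$ to $D'$ induce chain maps $f\colon C(D)\to C(D')$.
\begin{enumerate}
\item A Reidemeister move gives a map that does not raise $h$ or lower $t$.
\item A crossing change between different weights gives a map that preserves $t$ and raises $h$ by at most $2$. It does not raise $h$ if the crossing goes from positive to negative.
\item A negative-to-positive crossing change between different weights also gives a second map, which preserves $h$ and lowers $t$ by at most $2$.
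\item A birth, a death, or an oriented saddle between equal weights, of Euler characteristic $\chi$, gives a map that preserves $h$ and changes $t$ by at least $\chi$.
\end{enumerate}
In cases \textup{(1)--(3)} there are constants $c_o$ with $\pi_o(fz)=c_o\pi_o(z)$ for all cycles $z$. They are all nonzero in \textup{(1)} and \textup{(2)}, and the one for the given orientation is nonzero in \textup{(3)}. In case \textup{(4)}, $\pi_{o'}(fz)=\sum\pi_o(z)$ for all cycles $z$. The sum is over the orientations of the elementary cobordism that restrict to $o'$ on $D'$, and $o$ is the restriction to $D$.
\end{lemma}

\begin{proof}
(1) We use an obstruction argument of the kind found in~\cite{gh}. Let $T,T'$ be the two tangles in the move. Work in Bar-Natan's graded category of dotted cobordisms over $\F[H]$, and let $f_0\colon[T]\to[T']$ be his homotopy equivalence for $d_+$~\cite{bn}. For the first move, $d_-$ vanishes on both tangles and we take $f=f_0$.

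For the other moves, define $\partial_\pm g=d_\pm g+gd_\pm$ on $\operatorname{Hom}([T],[T'])$. Both operators square to zero. The computation in Section~\ref{sec:complex} shows that, on either tangle, $d_+d_-+d_-d_+$ is the weighted sum of the dots at the boundary points. This commutes with all morphisms, so $\partial_+\partial_-=\partial_-\partial_+$.

As unoriented tangles, $T$ and $T'$ are isotopic braids. Stacking with the inverse braid is an equivalence of the homotopy category, and it takes both complexes to that of the trivial braid. Hence the $\partial_+$--homology of $\operatorname{Hom}([T],[T'])$ is concentrated in $h$--degree $0$. We can now solve inductively
\[
\partial_+f_i=\partial_-f_{i-1},\qquad i\ge1,
\]
with $f_i$ of $(h,q)$--degree $(-2i,-2i)$, because the right side is a $\partial_+$--cycle of nonzero $h$--degree. The finite sum $f=\sum f_i$ commutes with $d$. Extend it by the identity outside the tangle and set $H=1$. It does not raise $h$ or lower $q-h$.

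The map $f$ preserves the colors of edges outside the tangle, so $\pi_{o'}(f\fs_o)=0$ for $o'\ne o$. The same holds for $f_0$. For degree reasons $\pi_o(f\fs_o)=\pi_o(f_0\fs_o)$, and this is nonzero because $f_0$ induces an isomorphism on $d_+$--homology.

(2) This map is from~\cite{bs}. The two diagrams have the same resolutions, with the names of the smoothings exchanged at the crossing. Let $\omega\ne0$ be the sum of the weights there. Define $f$ to be $1$ on the $0$--smoothing of $D$ and $\omega$ on its $1$--smoothing. Since the coefficients $1$ and $\omega$ of the two saddles are exchanged, $f$ is a chain map. The oriented smoothing contributes $0$ to $h$, and the other contributes the sign of the crossing. The assertions follow.

(3) Let $x,x'$ be opposite edges at the crossing. Define $f$ to be $X_x+X_{x'}$ on the oriented smoothing and $0$ on the other. The composite of $X_x+X_{x'}$ with a saddle at this crossing vanishes in either order, so $f$ is a chain map. It multiplies each $\fs_o$ by $0$ or $1$. For the given orientation the factor is $1$, since $x$ and $x'$ have different colors.

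(4) Use the unit, counit and saddle maps. The unit is the sum of the idempotents, and the counit sends each idempotent to $1$. A saddle kills $\fs_o$ if its two arcs have different colors, which happens exactly when $o$ does not extend over it. Otherwise it sends $\fs_o$ to $\fs_{o'}$ for the induced orientation $o'$.
\end{proof}

\begin{lemma}\label{lem:movie}
Let $f$ be a composite of these maps, describing an immersed cobordism $\Sigma$ every component of which meets the final link. Let $o$ and $o'$ be the initial and final restrictions of an orientation of $\Sigma$. Assume that this is the given orientation, or that map \textup{(3)} is not used. Then a cycle $z$ has $\pi_o(z)\ne0$ if and only if $\pi_{o'}(fz)\ne0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:moves} expands $\pi_{o'}(fz)$ as a sum over the orientations of $\Sigma$ extending $o'$. There is only one, and its coefficient is nonzero.
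\end{proof}

\subsection{The invariant}
Say that a weighted oriented link \emph{admits} $(a,u)$ if $C(D)$ contains a cycle $z$ with $\pi(z)\ne0$ that is a combination of generators with $h\le2a$ and $t\ge u$. By Lemmas~\ref{lem:moves} and~\ref{lem:movie}, this property is independent of the diagram and invariant under concordance.

For a knot $K$ we have $d_-=0$, and the homology lies in degree $h=0$, where $t=q$. By definition, $s(K)+1$ is the largest $q$--filtration level of a nonzero class. The filtered automorphism $X\mapsto1+X$ exchanges the two classes $\fs_o$, so this level is attained by a class with $\pi\ne0$. Therefore
\begin{equation}\label{eq:s}
K\text{ admits }(0,u)\quad\Longleftrightarrow\quad u\le s(K)+1.
\end{equation}

\begin{definition}
Give $L_i$ the weight $y^i$, and let $S=\sum_i(s(L_i)+1)$. Then $\alpha(L)$ is the least integer $A\ge0$ such that $L$ admits $(a,\,S-2(A-a))$ for all integers $0\le a\le A$.
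\end{definition}

We will see next that such an $A$ exists. The number $\alpha(L)$ is then a concordance invariant, determined by finite-dimensional linear algebra.

\subsection{The two inequalities}
Take an immersed concordance realizing $\csp(L)$, and present it as a movie running from the split union of the $L_i$ to $L$. Give everything on the $i$th annulus the weight $y^i$. Saddles join equal weights, and double points appear as crossing changes between different weights. Suppose $A$ of these go from negative to positive and $B$ go from positive to negative. Then $A+B=\csp(L)$ and $A-B=\Lambda$.

The complex of a split diagram is a tensor product, so by \eqref{eq:s} the split link admits $(0,S)$. Given $0\le a\le A$, carry such a cycle through the movie. Use map (3) at $A-a$ of the negative-to-positive changes, and map (2) at all other changes. This shows that $L$ admits $(a,S-2(A-a))$. Hence $\alpha(L)\le A$, and
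\[
\csp(L)=2A-\Lambda\ge2\alpha(L)-\Lambda.
\]

For the second inequality, let $z$ be a cycle showing that $L$ admits $(0,S-2\alpha(L))$. Its part $z_0$ in degree $h=0$ satisfies $d_+z_0=0$ and $\pi(z_0)\ne0$. Thus $z_0$ is a cycle when all weights are made equal, a change that adds $2\Lambda$ to $t$. We may now apply the $k-1$ saddles of $\beta$. By \eqref{eq:s},
\[
s(L_\beta)+1\ge S-2\alpha(L)+2\Lambda-(k-1).
\]
This rearranges to $2\alpha(L)-\Lambda\ge\Lambda-s(L_\beta)+\sum_is(L_i)$.\qed

\section{Whitehead doubles}

To prove Theorem~\ref{thm:wh} we remove clasps one at a time, until only parallel copies of the $L_i$ remain. Parallel copies are always taken with the zero framing.

\subsection{Legendrian fronts}

\begin{lemma}\label{lem:front}
The class $\U$ is closed under replacing a component by parallel copies or by its Whitehead double.

Moreover, let $K$ be a component of $M\in\U$ and let $m\ge1$. Form $M'$ by replacing $K$ with $m$ parallel copies of $\Wh(K)$. Form $M''$ by replacing $K$ with three parallel copies, and then replacing the middle one with $m-1$ parallel copies of its Whitehead double. Then $M'$ has a diagram with a positive self-crossing $x$ on one copy of $\Wh(K)$ such that:
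\begin{enumerate}
\item the oriented smoothing at $x$ is $M''$, with this copy becoming the two outer copies of $K$;
\item the other smoothing at $x$ lies in $\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We read fronts from left to right and number strands from the top. Let $\sigma_i$, $\lc_i$ and $\rc_i$ denote a crossing, a left cusp and a right cusp at positions $i,i+1$. Besides the braid relations and the commutation of distant events, we use the Legendrian Reidemeister moves
\[
\lc_{i+1}\sigma_i\rc_{i+1}=1,\qquad \lc_{i+1}\sigma_i\sigma_{i+1}=\lc_i,\qquad \lc_i\sigma_{i+1}\sigma_i=\lc_{i+1},\qquad \sigma_{i+1}\sigma_i\rc_{i+1}=\rc_i.
\]

Fix a front for $M$ in which all components have $tb=-1$. The \emph{$n$--copy} of $K$ consists of $n$ nearby vertical translates, which have pairwise linking number $-1$. Inserting a positive full twist gives $n$ parallel copies, each with $tb=-1$. Inserting instead $\sigma_1(\lc_2\sigma_1\sigma_3\rc_2)\sigma_1$ into the $2$--copy gives $\Wh(K)$; the word in parentheses is the positive clasp. The $2$--copy with opposite orientations has $tb=0$, the two outer crossings contribute $-2$, and the clasp contributes $+1$. So $tb=-1$ again. This proves the first assertion.

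For the second it suffices to treat $m=2$. Indeed, the copy of $\Wh(K)$ not containing $x$ can afterwards be replaced by $m-1$ parallel copies in all three diagrams.

Let $\theta=\sigma_2\sigma_1\sigma_3\sigma_2$. Take the $2$--copy of the above front for $\Wh(K)$, and correct its framing with two positive half twists, shown in brackets below. The result is the $4$--copy of $K$ with $\theta G\theta$ inserted, where
\[
G=\lc_3\lc_5\sigma_4\cdot\theta\cdot\underline{\sigma_6}\,\sigma_5\sigma_7\sigma_6\,[\sigma_5\sigma_7]\cdot\sigma_4\rc_5\rc_3.
\]
This is a front for $M'$ in which all components have $tb=-1$. Let $x$ be the underlined crossing.

Deleting the underlined letter changes $G$ to
\begin{align*}
\lc_3(\lc_5\sigma_4\sigma_5)\,\theta\,\sigma_7\sigma_6\sigma_7\,(\sigma_5\sigma_4\rc_5)\rc_3
&=\lc_3\lc_4\,\theta\,\sigma_7\sigma_6\sigma_7\,\rc_4\rc_3\\
&=\lc_3\,\sigma_2\sigma_1(\lc_4\sigma_3\rc_4)\sigma_2\,\sigma_5\sigma_4\sigma_5\,\rc_3\\
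&=\sigma_1\sigma_3\,(\lc_3\sigma_2\sigma_4\rc_3)\,\sigma_1\sigma_3.
\end{align*}
The braid $\theta\sigma_1\sigma_3=\sigma_1\sigma_3\theta$ is the half twist on four strands. So we have four parallel copies of $K$ with a clasp between the middle two, which is $M''$. The number of components has increased. Hence $x$ is a self-crossing and this horizontal smoothing is the oriented one, which means that $x$ is positive. The component not involved has winding number zero around $K$, so it is the clasped one. This proves (1).

The other smoothing replaces the underlined letter by $\rc_6\lc_6$. The affected component loses a positive crossing and gains two cusps. One of its two halves is reversed, but the signs of the crossings between the halves sum to zero by (1). So it now has $tb=-3$. We have
\[
\lc_6\sigma_5\sigma_7\sigma_6\sigma_5\sigma_7=(\lc_6\sigma_7\sigma_6)\sigma_5\sigma_6\sigma_7=\sigma_5(\lc_7\sigma_6\sigma_7)=\sigma_5\lc_6,
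\]
and so $G$ becomes
\[
\lc_3\,(\lc_5\rc_6)\,\sigma_4\,\theta\,\sigma_5\sigma_4\,(\lc_6\rc_5)\,\rc_3.
\]
The two words in parentheses are zigzags on the affected component. Removing them restores $tb=-1$, which proves (2).
\end{proof}

\subsection{Removing a clasp}
Ng~\cite[Theorem 1]{ng} proved that the integral Khovanov homology of an oriented Legendrian link is supported in $q-h\ge tb$. By universal coefficients the same holds over $\F$. The number $tb$ of a link is the sum of those of its components plus $2\Lambda$.

Let $\sw(D)=\wri(D)-2\Lambda$ be the sum of the signs of the self-crossings of a diagram $D$. Mirroring negates both gradings of Khovanov homology. So if $D$ has $c$ components and its mirror image lies in $\U$, then its Khovanov homology is supported in
\begin{equation}\label{eq:ng}
j\le c-\sw(D).
\end{equation}

\begin{lemma}\label{lem:clasp}
Let $M'$ and $M''$ be as in Lemma~\ref{lem:front}, and let $c$ be the number of components of $M'$. Orient and weight $M'$ so that distinct components of equal weight have linking number zero, and give $M''$ the induced orientation and weights. If the mirror image of $M'$ admits $(a,c)$, then the mirror image of $M''$ admits $(a,c+1)$.
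\end{lemma}

\begin{proof}
Let $D$ be the mirror image of the diagram in Lemma~\ref{lem:front}, and let $D_0,D_1$ be its smoothings at $x$. Now $x$ is negative, so $D_1$ is the oriented smoothing. Since $d_-$ has no term at $x$, the space $C(D_1)$ is a subcomplex of $C(D)$ with quotient $C(D_0)$. The inclusion respects $h$, $j$ and $\pi$.

Put $j_0=c-\sw(D)$. By hypothesis $\wri_0(D)=\sw(D)$, so there is a cycle $z\in C(D)$ with $\pi(z)\ne0$ supported in $h\le2a$, $j\ge j_0$. The diagram $D_0$ has $c$ components. As in the previous proof, reversing half of the affected component does not change the sum of the remaining signs, so $\sw(D_0)=\sw(D)+1$. By \eqref{eq:ng}, the Khovanov homology of $D_0$ vanishes for $j\ge j_0$.

Suppose that the image of $z$ in $C(D_0)$ is nonzero. Order bidegrees first by increasing $j$ and then by decreasing $h$. Let $z'$ be the first nonzero homogeneous part of the image, say in bidegree $(h',j')$. Then $z'$ is a cycle for Khovanov's differential. It is therefore the Khovanov boundary of some $v$ in bidegree $(h'-1,j'+1)$.

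Regard $v$ as an element of $C(D)$ and replace $z$ by $z+dv$. This preserves $\pi(z)$ and the bounds on $h$ and $j$. The first nonzero part of the image in $C(D_0)$ now occurs later in the order. After finitely many steps, $z\in C(D_1)$. Since $\wri_0(D_1)=\wri_0(D)+1$, this cycle has $t\ge c+1$ there.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wh}}
An immersed concordance restricts to one for each two-component sublink, and each double point belongs to exactly one of these. For the lower bound we may therefore assume $k=2$.

Let $W^*$ be the mirror image of $W$, and put $a=\alpha(W^*)$. Its components are slice, so it admits $(a,2)$.

Applying Lemma~\ref{lem:clasp} $m$ times replaces $m$ parallel copies of $\Wh(K)$ with $2m$ parallel copies of $K$. Do this for $K=\Wh^{n_i-1}(L_i),\dots,\Wh(L_i),L_i$ in turn, for $i=1,2$. At each step the link $M$ is obtained from $L$ by doubling and taking parallels, so it lies in $\U$. Distinct components of equal weight have linking number zero throughout. Oriented smoothings do not alter the crossings between different weights, so $\Lambda$ does not change.

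We arrive at an oriented link $T$ consisting of $2^{n_1}$ and $2^{n_2}$ parallel copies of the components of the mirror image of $L$. It has $c=2^{n_1}+2^{n_2}$ components, it satisfies $\Lambda(T)=\Lambda(W^*)$, and it admits $(a,c)$. Let $z$ be a cycle showing this.

Crossing changes between different weights separate the two families of parallel copies. Since the $L_i$ are slice, a concordance then leads to the crossingless diagram of the $c$--component unlink. Let $f$ be the induced map, formed without using map (3). The cycle $fz$ is nonzero and has $t\ge c$. It must therefore be a nonzero multiple of
\[
1\otimes\cdots\otimes1=\sum_o\fs_o.
\]
By Lemma~\ref{lem:movie}, $\pi_o(z)\ne0$ for \emph{every} orientation $o$ of $T$.

Choose $o$ so that each family is coherently oriented and $\Lambda_o=-2^{n_1+n_2}|l_{1,2}|$. Since $z$ is supported in $h\le2a$, equation \eqref{eq:h} gives $2a\ge\Lambda(W^*)+2^{n_1+n_2}|l_{1,2}|$. By Theorem~\ref{thm:alpha},
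\[
\csp(W)=\csp(W^*)\ge2a-\Lambda(W^*)\ge2^{n_1+n_2}|l_{1,2}|.
\]

Finally, the pattern $\Wh^n$ meets a meridional disk in $2^n$ points. A crossing change between $L_i$ and $L_j$ is thus realized on $W$ by $2^{n_i+n_j}$ crossing changes. If $\spl(L)=\sum_{i<j}|l_{i,j}|$, a minimal splitting of $L$ uses exactly $|l_{i,j}|$ changes between $L_i$ and $L_j$. This gives the matching upper bound for $\spl(W)$.\qed

\end{document}
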